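\documentclass[a4paper,runningheads,envcountsect,envcountsame,orivec]{llncs}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\1}{\mathbf 1}

\title{Multiway Partition is FPT for All Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Multiway Partition is FPT for All Submodular Functions}
\authorrunning{}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Given a submodular function $f\colon2^E\to\mathbb Z$ on $n$ elements
and terminals $t_1,\ldots,t_r$, \emph{Submodular Multiway Partition}
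seeks a partition $(P_1,\ldots,P_r)$ of $E$ with $t_i\in P_i$ that
minimizes $\sum_if(P_i)$. Huynh, Kim, Oum, Sharma, and Soko\l{}owski
showed that testing whether the minimum is at most $k$ is
fixed-parameter tractable in $k+r$ if $f$ is nonnegative and
posimodular, and in $k$ if $f$ is a connectivity function. We remove
both hypotheses. For every integer-valued submodular function we solve
the problem in $\min\{r,k\}^{O(k)}n^{O(1)}$ time, even when $k$ bounds
only the amount by which the minimum exceeds the trivial lower bound
$f(E)+(r-1)f(\varnothing)$. The number of terminals can be reduced to
$2k$ in time polynomial in $n$ and $k$. For connectivity functions, we
also lower the dependence on $k$ from $k^k$ to $k^{k/2}$, and give a
randomized $(1+\varepsilon)$-approximation in
$(2/\varepsilon)^{k/2}n^{O(1)}$ time.

\keywords{Submodular functions \and Multiway partition \and
Parameterized algorithms \and Persistence \and Matroids}
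\end{abstract}

\section{Introduction}
\label{sec:introduction}

An instance $(f,T)$ of \emph{Submodular Multiway Partition} consists of
a submodular function $f\colon2^E\to\mathbb Z$ on an $n$-element set,
given by a value oracle, and a set $T=\{t_1,\ldots,t_r\}\subseteq E$ of
\emph{terminals}. The task is to minimize $\val(P)=\sum_if(P_i)$ over
the \emph{feasible} partitions $P=(P_1,\ldots,P_r)$ of $E$, namely those
with $t_i\in P_i$ for all $i$. The minimum is denoted by $\OPT(f,T)$.
By submodularity, the \emph{excess}
\[
  \val(P)-f(E)-(r-1)f(\varnothing)
\]
of a partition is nonnegative. Let $\exc(f,T)$ be the excess of an
optimal partition. If $f\ge0$, then $\exc(f,T)\le\OPT(f,T)$, and the
excess may be far smaller than the optimum. We use $O^*$ to hide a factor
polynomial in $n$, the parameter $k$, and the bit length of the values of
$f$. An oracle query counts as one step.

Hypergraph Multiway Cut is a good example to keep in mind. Give each
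hyperedge $e$ a weight $w_e\in\mathbb Z_{\ge0}$ and a root $\rho_e\in e$,
and put
\begin{equation}
  f(X)=\sum_e w_e\,\1[\,\rho_e\in X\text{ and }e\not\subseteq X\,].
  \label{eq:rooted}
\end{equation}
This function is submodular, and $\val(P)$ is the weight of the
hyperedges that meet more than one part. In this way Submodular Multiway
Partition captures both Edge and Vertex Multiway
Cut~\cite{ZhaoNI05,ChekuriE11}.

The graph problems are well understood. Three terminals suffice for
NP-hardness~\cite{DahlhausJPSY94}, and Marx~\cite{Marx06} established
fixed-parameter tractability in the size $k$ of the cut.
Xiao~\cite{Xiao10} solved the edge version in time $O^*(2^k)$. Cygan,
Pilipczuk, Pilipczuk, and Wojtaszczyk~\cite{CyganPPW13} obtained the
same bound for the vertex version and reduced the number of terminals to
$2k$. They rely on a linear relaxation that is
half-integral~\cite{GargVY04} and \emph{persistent}~\cite{Guillemot11},
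meaning that the integral part of an optimal fractional solution extends
to an optimal cut.

The first parameterized algorithms in the oracle model are due to Huynh,
Kim, Oum, Sharma, and Soko\l{}owski~\cite{HKOSS26}. They decide whether
$\OPT(f,T)\le k$ in time $O^*(r^k)$ when $f$ is nonnegative and
\emph{posimodular}, that is,
$f(X)+f(Y)\ge f(X\setminus Y)+f(Y\setminus X)$ for all $X,Y$. They also
achieve $O^*(k^k)$ when $f$ is a \emph{connectivity function}, that is,
$f(\varnothing)=0$ and $f(X)=f(E\setminus X)$ for all $X$. Their proof
needs posimodularity to uncross overlapping sets. This hypothesis already
fails for~\eqref{eq:rooted}, as one sees by taking a single hyperedge
$X$ and a singleton $Y\subseteq X$ other than the root.

Our main result is that no hypothesis beyond submodularity is needed, and
that the excess alone can serve as the parameter.

\begin{theorem}
\label{thm:main}
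Let $f\colon2^E\to\mathbb Z$ be submodular, let $T$ be a set of $r$
terminals, let $k$ be a positive integer, and put $s=\min\{r,2k\}$.
\begin{enumerate}
\item[(i)] In time $O^*(1)$ one can either conclude that $\exc(f,T)>k$
or construct an instance $(f',T')$ with at most $n$ elements and at most
$s$ terminals. If $\exc(f,T)\le k$, then $\exc(f',T')\le k$, and every
optimal partition for $(f',T')$ yields one for $(f,T)$.
\item[(ii)] In time
\[
  O^*\bigl((\mathrm e\,s^2)^k\bigr)
\]
one can either conclude that $\exc(f,T)>k$ or find an optimal partition.
\end{enumerate}
\end{theorem}

In particular, for every nonnegative integer-valued submodular $f$, one
can decide whether $\OPT(f,T)\le k$ in time $O^*(k^{O(k)})$. To our
knowledge, fixed-parameter tractability was previously unknown in this
generality even for $r=3$. The exponent in~(ii) is twice the one
in~\cite{HKOSS26}. For connectivity functions, we can instead halve it.

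\begin{theorem}
\label{thm:symmetric}
Let $f$ be a connectivity function, let $T$ be a set of $r$ terminals,
and let $k$ be a positive integer.
\begin{enumerate}
\item[(i)] In time $O^*(\min\{r,k\}^{k/2})$ one can either conclude that
$\OPT(f,T)>k$ or find an optimal partition.
\item[(ii)] For $0<\varepsilon\le1$, a randomized algorithm finds a
feasible partition in time $O^*((2/\varepsilon)^{k/2})$. If
$\OPT(f,T)\le k$, then with probability at least $1/2$ this partition has
value at most $(1+\varepsilon)\OPT(f,T)$.
\end{enumerate}
\end{theorem}

These results fall short of an exact algorithm with running time
$O^*(2^{O(k)})$ for an unbounded number of terminals. We do not know
whether one exists, even for connectivity functions.

In polynomial time, the best possible approximation ratio for nonnegative
$f$ in the oracle model tends to $2$ as $r$
grows~\cite{ChekuriE11,EneVW13}. Without terminals, a minimum partition
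into five nonempty parts can be found in polynomial
time~\cite{LiuSX26}. Other recent algorithms for connectivity functions
compute branch-width~\cite{KorhonenO26} and encode all cuts of small
value~\cite{OumS26}.

The excess is the natural parameter in several applications. For a
matroid with rank function $\rk$, it equals $\sum_i\rk(P_i)-\rk(E)$,
whereas the parameter of~\cite{HKOSS26} is at least $\rk(E)$. For a
hyperedge $e$ that meets $q\ge2$ parts, the summand
in~\eqref{eq:rooted} and the functions $w_e\1[X\cap e\ne\varnothing]$ and
$w_e\1[\varnothing\ne X\cap e\ne e]$ have excess $w_e$, $(q-1)w_e$, and
$qw_e$, respectively. All three have excess $0$ if $e$ lies in one part.
Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}
\label{cor:applications}
The following questions can be decided in time $O^*(k^{O(k)})$.
\begin{enumerate}
\item[(a)] Does a matroid, given by a rank oracle, have a feasible
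partition with $\sum_i\rk(P_i)\le\rk(E)+k$?
\item[(b)] Does a hypergraph have a feasible partition of total cost at
most $k$, if each hyperedge is charged by its own choice of the three
rules above?
\end{enumerate}
\end{corollary}

Here is an outline of the proof of Theorem~\ref{thm:main}. To disjoint
sets $S_i\ni t_i$, with $U$ the set of unassigned elements, we attach the
potential
\begin{equation}
  \Phi(S)=\sum_{i=1}^r f(S_i)+\sum_{i=1}^r f(S_i\cup U)-(r-2)f(U).
  \label{eq:potential}
\end{equation}
For the function~\eqref{eq:rooted}, a hyperedge contributes $2w_e$ if it
meets two of the $S_i$, and $w_e$ if it meets $U$ and exactly one $S_i$.
So $\Phi/2$ extends the half-integral relaxation used
in~\cite{CyganPPW13}. We show that it is persistent for every submodular
function. Persistence is usually derived from
$k$-submodularity~\cite{IwataWY16}, but the last term
of~\eqref{eq:potential} is supermodular, and we do not know how to
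minimize $\Phi$ in polynomial time. Two weaker tools take the place of
minimization. Rounding the relaxation of Chekuri and
Ene~\cite{ChekuriE11} gives an assignment of potential at most twice the
optimum. A perceptron argument then shrinks any assignment to one that
extends to an optimal partition, without raising the potential. Together
they prove~(i). For~(ii), we branch on the terminal of an element, as
in~\cite{HKOSS26}, and insist that $\Phi$ increase at every level.
Whenever it fails to increase, we use the failure to enlarge the
assignment at an ancestor, and restart from there.

\section{Proof of Theorem~\ref{thm:main}(i)}
\label{sec:terminals}

We assume that $r\ge2$, since otherwise there is only one feasible
partition. Write $f(X\mid Y)=f(X\cup Y)-f(Y)$, and $f(v\mid Y)$ when
$X=\{v\}$. Submodularity says that $f(X\mid Y)\ge f(X\mid Y')$ whenever
$Y\subseteq Y'\subseteq E\setminus X$. For a vector $a$, let
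$a(X)=\sum_{v\in X}a(v)$. We freely use that submodular functions can be
minimized in polynomial time~\cite{Orlin09}.

We start by normalizing $f$. Given an ordering of $E$, let $B_v$ be the
set of predecessors of $v$, and define Edmonds' \emph{greedy
vector}~\cite{Edmonds70} by $b(v)=f(v\mid B_v)$. Then
\begin{equation}
  f(X)-f(\varnothing)=\sum_{v\in X}f(v\mid X\cap B_v)\ge b(X),
  \label{eq:greedy}
\end{equation}
with equality if $X$ is an initial segment. Call an integer-valued
submodular function \emph{standard} if it is nonnegative and vanishes on
$\varnothing$ and $E$. A standard function $f$ is subadditive, and
\[
  \kappa(X)=f(X)+f(E\setminus X)
\]
is a connectivity function. For every partition $P$, subadditivity gives
\begin{equation}
  \kappa(P_i)\le\val(P).
  \label{eq:kappa}
\end{equation}
To \emph{identify} a set of elements is to replace it by a single
element, keeping only the values of $f$ on sets that contain it or avoid
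it.

\begin{lemma}
\label{lem:normalize}
In time $O^*(1)$ one can either conclude that $\exc(f,T)>k$ or pass to an
instance with $r$ terminals and at most $n$ elements whose function, again
called $f$, is standard and satisfies
\begin{equation}
  \abs{f(v\mid X)-f(v\mid Y)}\le nk
  \qquad\text{whenever }v\notin X\cup Y.
  \label{eq:marginals}
\end{equation}
Each feasible partition of the new instance corresponds to an original
one whose excess is its value. Every original feasible partition of
excess at most $k$ arises in this way.
\end{lemma}

\begin{proof}
Replace $f$ by $f-f(\varnothing)-b$ for any greedy vector $b$.
By~\eqref{eq:greedy} the new function is standard, and the new value of a
partition is its old excess.

Suppose that $\kappa(X)>k$ for every $X$ that contains $v$ but not $u$.
By~\eqref{eq:kappa}, no partition of value at most $k$ separates $u$ from
$v$. Reject if both are terminals, and otherwise identify them. Such a
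pair can be found by submodular minimization. When none remains, every
$\{v\}$ is an intersection of fewer than $n$ sets $X$ with
$\kappa(X)\le k$. As $\kappa$ is nonnegative and submodular,
$\kappa(\{v\})\le nk$. Finally, each $f(v\mid X)$ lies between
$-f(E\setminus\{v\})$ and $f(\{v\})$, and these differ by
$\kappa(\{v\})$. \qed
\end{proof}

From now on $f$ is standard. Condition~\eqref{eq:marginals} is needed
only for Lemma~\ref{lem:shrink} and its applications.

A \emph{state} is a tuple $S=(S_1,\ldots,S_r)$ of pairwise disjoint sets
with $t_i\in S_i$. Put $U(S)=E\setminus\bigcup_iS_i$, or just $U$ if $S$
is clear, and define $\Phi(S)$ by~\eqref{eq:potential}. We write
$S\preceq Q$, and say that $Q$ \emph{extends} $S$, if $S_i\subseteq Q_i$
for all $i$. If moreover $Q\ne S$, we write $S\prec Q$. Let $\OPT(S)$ be
the least value of a feasible partition that extends $S$. One such
partition is the \emph{default completion}
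$(S_1\cup U,S_2,\ldots,S_r)$, whose value is at most
$f(U)+\sum_if(S_i)$. Let
\[
  m_i(S)=f(S_i)-f(S_i\mid U)=f(U)-f(U\mid S_i).
\]
This is a nonnegative integer. The index $i$ is \emph{active} if
$m_i(S)>0$.

\begin{lemma}
\label{lem:basic}
Let $S$ be a state.
\begin{enumerate}
\item[(a)] $\Phi(S)\ge\OPT(S)$ and $\Phi(S)\ge\sum_im_i(S)$.
\item[(b)] If $A$ is a nonempty set of indices containing all active
ones, then $\OPT(S)$ is attained by a partition $P\succeq S$ with
$P_i=S_i$ for all $i\notin A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\tau=f(U)+\sum_if(S_i\mid U)$. By submodularity,
$\tau\ge f(U)+f(E\setminus U\mid U)=f(E)=0$. Both claims now follow from
\[
  \Phi(S)=\tau+f(U)+\sum_if(S_i)=2\tau+\sum_im_i(S).
\]

(b) Let $i\notin A$ and $X\subseteq U$. Then
$f(S_i)\ge f(S_i\mid X)\ge f(S_i\mid U)=f(S_i)$, so
$f(S_i\cup X)=f(S_i)+f(X)$. By subadditivity, moving $P_i\cap U$ to a
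part with index in $A$ does not increase the value of a partition
$P\succeq S$. \qed
\end{proof}

Our first tool produces a state of small potential. The Lov\'asz
extension of $f$ is
$\hat f(x)=\int_0^1f(\{v:x(v)\ge\theta\})\,d\theta$ for $x\in[0,1]^E$.
For nonnegative submodular $f$, the convex program
\begin{equation}
  \min\Bigl\{\sum_i\hat f(x_i):x_i\in[0,1]^E,\ \sum_ix_i=\1,\
  x_i(t_i)=1\text{ for all }i\Bigr\}
  \label{eq:relaxation}
\end{equation}
can be solved in time polynomial in $n$ and $\log\max_Xf(X)$
\cite[Sect.~1]{ChekuriE11}. The rounding in the next proof, and the
ordering used to analyze it, are those of Chekuri and Ene. What is new is
that the bound holds for $\Phi$, which strengthens their
$2$-approximation.

\begin{lemma}
\label{lem:round}
Given a state $S$, one can find in polynomial time a state $Q\succeq S$
with $\Phi(Q)\le2\OPT(S)$.
\end{lemma}

\begin{proof}
Solve~\eqref{eq:relaxation} with each $S_i$ identified to one terminal.
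This gives vectors $x_i\in[0,1]^E$ with $\sum_ix_i=\1$, with $x_i=1$ on
$S_i$, and with $\sum_i\hat f(x_i)\le\OPT(S)$. For $\theta\in(1/2,1]$,
the sets $Q_i^\theta=\{v:x_i(v)\ge\theta\}$ form a state
$Q^\theta\succeq S$. Let $U^\theta=U(Q^\theta)$.

Order $E$ by nondecreasing $\max_ix_i(v)$, let $b$ be the greedy vector,
and put $g=f-b$. Every $U^\theta$ is an initial segment,
so~\eqref{eq:greedy} gives $g\ge0$ and $g(U^\theta)=0$. Replacing $f$ by
$g$ lowers $\Phi$ by $2b(E)$ and $\sum_i\hat f(x_i)$ by $b(E)$. Since
$b(E)=0$, neither quantity changes.

Let $A_i^\theta=\{v:x_i(v)>1-\theta\}$. This set contains $Q_i^\theta$
and is disjoint from $Q_j^\theta$ for $j\ne i$. Hence
$Q_i^\theta\cup U^\theta=A_i^\theta\cup U^\theta$, and subadditivity
yields $g(Q_i^\theta\cup U^\theta)\le g(A_i^\theta)$. Consequently,
\[
  \int_{1/2}^1\Phi(Q^\theta)\,d\theta
  \le\sum_i\int_{1/2}^1\bigl(g(Q_i^\theta)+g(A_i^\theta)\bigr)\,d\theta
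  =\sum_i\hat g(x_i)\le\OPT(S).
\]
So $\Phi(Q^\theta)\le2\OPT(S)$ for some $\theta$. It suffices to try the
values $x_i(v)$ that exceed $1/2$. \qed
\end{proof}

The state found in Lemma~\ref{lem:round} need not extend to an optimal
partition. Our second tool repairs this, and it rests on an exchange
inequality.

Fix states $S\preceq Q$, and let $W=U(Q)$ and $N=U(S)\setminus W$. For
$D\subseteq N$, let $Q-D$ be the state $(Q_i\setminus D)_{i=1}^r$. Given
an ordering $\sigma$ of $N$, let $B_v$ be the set of predecessors of $v$
in $N$. For $v\in N\cap Q_i$ define
\begin{equation}
  a_\sigma(v)=\min_{j\ne i}f(v\mid W\cup B_v\cup Q_j)
  -f\bigl(v\mid Q_i\setminus(B_v\cup\{v\})\bigr).
  \label{eq:vector}
\end{equation}

\begin{lemma}
\label{lem:exchange}
The following hold for every ordering $\sigma$ of $N$.
\begin{enumerate}
\item[(a)] If $D$ is an initial segment of $\sigma$, then
$\Phi(Q-D)\le\Phi(Q)+a_\sigma(D)$.
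\item[(b)] Let $P\succeq S$ be a feasible partition, let
$D=\bigcup_i(Q_i\setminus P_i)$, and put $P_i'=Q_i\cup(P_i\cap W)$. Then
$D\subseteq N$, and $P'\succeq Q$ is a feasible partition with
\[
  \val(P')\le\val(P)-a_\sigma(D).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Remove the elements of $D$ from $Q$ in the order $\sigma$. Just
before $v\in Q_i$ is removed, the state is $Q-B_v$ and its unassigned set
is $W\cup B_v$. By~\eqref{eq:potential}, the removal changes $\Phi$ by
\[
  -f\bigl(v\mid Q_i\setminus(B_v\cup\{v\})\bigr)
  +\sum_{j\ne i}f(v\mid W\cup B_v\cup Q_j)-(r-2)f(v\mid W\cup B_v).
\]
Each of the $r-1$ terms in the sum is at most $f(v\mid W\cup B_v)$.
Applying this bound to all but the smallest of them shows that the change
is at most $a_\sigma(v)$.

(b) We have $D\subseteq N$ because $S_i\subseteq P_i$ for all $i$, and
$P'$ is clearly a partition that extends $Q$. Put
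$C_i=P_i\cap(Q_i\cup W)$. Then $P_i$ is the disjoint union of $C_i$ and
$D\cap P_i$, while $P_i'$ is the disjoint union of $C_i$ and $D\cap Q_i$.

Build $P_j$ from $C_j$ by adding the elements of $D\cap P_j$ in the order
$\sigma$. Such an element $v$ lies in some $Q_i$ with $i\ne j$, and it is
added to a subset of $W\cup B_v\cup Q_j$. So the value rises by at least
the minimum in~\eqref{eq:vector}.

Next obtain $C_i$ from $P_i'$ by deleting the elements of $D\cap Q_i$ in
the order $\sigma$. The set left after deleting $v$ contains
$Q_i\setminus(B_v\cup\{v\})$. So the value drops by at most
$f(v\mid Q_i\setminus(B_v\cup\{v\}))$.

Each $v\in D$ is added once and deleted once. Summing over $D$ gives
$\val(P)-\val(P')\ge a_\sigma(D)$. \qed
\end{proof}

If the set $D$ of~(b) is placed first in $\sigma$, the two parts combine
to give
\[
  \val(P')\le\val(P)+\Phi(Q)-\Phi(Q-D).
\]
Thus a minimizer of $\Phi$ extends to an optimal partition, which is the
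persistence claimed in the introduction. For an algorithm, it matters
that~(b) holds for \emph{every} ordering. This allows us to use
Novikoff's analysis of the perceptron~\cite{Novikoff62}. Related
first-order methods for submodular minimization appear
in~\cite{DadushVZ21}.

\begin{lemma}
\label{lem:shrink}
Suppose that~\eqref{eq:marginals} holds. Given states $S\preceq Q$, one
can find in time $O^*(1)$ a state $Q'$ with $S\preceq Q'\preceq Q$ and
$\OPT(Q')=\OPT(S)$, such that either $Q'=Q$ or $\Phi(Q')<\Phi(Q)$.
\end{lemma}

\begin{proof}
We show how to either certify that $\OPT(Q)=\OPT(S)$ or find
$D\subseteq N$ with $\Phi(Q-D)<\Phi(Q)$. In the second case we replace
$Q$ by $Q-D$ and start again, which happens at most $n$ times.

Maintain a vector $z\in\mathbb Z_{\ge0}^N$, initially $0$. In each round,
let $\sigma$ order $N$ by nonincreasing $z$. If some initial segment $D$
has $a_\sigma(D)<0$, then output $D$. This is correct by
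Lemma~\ref{lem:exchange}(a). Otherwise replace $z$ by the coordinatewise
maximum of $z-a_\sigma$ and $0$. In this case
\[
  \langle a_\sigma,z\rangle
  =\sum_{t\ge1}a_\sigma(\{v:z(v)\ge t\})\ge0,
\]
since the sets in the sum are initial segments. Hence $\norm z^2$ grows
by at most $\norm{a_\sigma}^2$, which is at most $n^3k^2$
by~\eqref{eq:marginals}.

Suppose that $\OPT(Q)>\OPT(S)$. Apply Lemma~\ref{lem:exchange}(b) to a
partition $P\succeq S$ of value $\OPT(S)$, and call the resulting set
$D^*$. As $\val(P')\ge\val(P)+1$, we have $a_\sigma(D^*)\le-1$ for every
$\sigma$. So each update raises $z(D^*)$ by at least $1$. After $m$
updates,
\[
  m\le z(D^*)\le\sqrt n\,\norm z\le\sqrt{m\,n^4k^2},
\]
and hence $m\le n^4k^2$. Therefore, if we perform $n^4k^2+1$ updates
without finding a set $D$, then $\OPT(Q)=\OPT(S)$. \qed
\end{proof}

The two tools together prove Theorem~\ref{thm:main}(i).

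\begin{proof}
After applying Lemma~\ref{lem:normalize}, we may assume that $f$ is
standard and satisfies~\eqref{eq:marginals}, so that
$\exc(f,T)=\OPT(f,T)$. Apply Lemma~\ref{lem:round} to the state
$(\{t_1\},\ldots,\{t_r\})$. If the resulting potential exceeds $2k$, then
$\OPT(f,T)>k$. Otherwise Lemma~\ref{lem:shrink} gives a state $S$ with
$\OPT(S)=\OPT(f,T)$ and $\Phi(S)\le2k$. By Lemma~\ref{lem:basic}(a), at
most $2k$ indices are active. Let $A$ be the set of active indices, or
$\{1\}$ if there are none.

Obtain $(f',T')$ by restricting $f$ to
$E\setminus\bigcup_{i\notin A}S_i$ and identifying each $S_i$ with
$i\in A$ to one terminal. A feasible partition for $(f',T')$ lifts to one
for $(f,T)$ by adding the parts $S_i$ with $i\notin A$. By
Lemma~\ref{lem:basic}(b),
\[
  \OPT(f,T)=\OPT(f',T')+\sum_{i\notin A}f(S_i),
\]
so optimal partitions lift to optimal partitions. Since $f$ is
nonnegative, we also get $\exc(f',T')\le\OPT(f',T')\le\OPT(f,T)$. \qed
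\end{proof}

\section{Proof of Theorem~\ref{thm:main}(ii)}
\label{sec:search}

The potential $\Phi$ will bound the depth of the branching. To bound the
number of restarts we need a second, coarser measure. Call $Y$
\emph{$i$-admissible} for a state $S$ if
$S_i\subseteq Y\subseteq S_i\cup U(S)$, and put
\[
  \lambda_i(S)=\min\{\kappa(Y):Y\text{ is $i$-admissible for }S\},
  \qquad
  \Lambda(S)=\sum_i\lambda_i(S).
\]
The state $S$ is \emph{closed} if, for every $i$, the set $S_i$ is the
only minimizer in the definition of $\lambda_i(S)$. The next lemma adapts
the isolating-cut arguments for graphs~\cite{DahlhausJPSY94,Xiao10} and
replaces the free additions of~\cite{HKOSS26}. Isolating cuts are
measured with $\kappa$, although partitions are measured with $f$.

\begin{lemma}
\label{lem:closure}
Let $f$ be standard and let $S$ be a state.
\begin{enumerate}
\item[(a)] $\Lambda(S)\le r\OPT(S)$.
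\item[(b)] If $S\preceq Q$, then $\Lambda(S)\le\Lambda(Q)$. The
inequality is strict if $S$ is closed and $Q\ne S$.
\item[(c)] In polynomial time one can find a closed state $Q\succeq S$
with $\OPT(Q)=\OPT(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $P\succeq S$ is a feasible partition, then $P_i$ is
$i$-admissible. Now use~\eqref{eq:kappa}.

(b) Every set that is $i$-admissible for $Q$ is $i$-admissible for $S$.
If $Q_i\ne S_i$, then $S_i$ is not $i$-admissible for $Q$.

(c) Let $Y$ attain $\lambda_i(S)$. We claim that replacing $S_i$ by $Y$
preserves $\OPT(S)$. Take a feasible partition $P\succeq S$, put
$R=Y\cap P_i$, and move all of $Y$ into the $i$th part. By submodularity,
the value of this part rises by at most $f(Y)-f(R)$. The other parts lose
\[
\begin{aligned}
  \sum_{j\ne i}f(P_j\cap Y\mid P_j\setminus Y)
  &\ge\sum_{j\ne i}f\Bigl(P_j\cap Y\Bigm|(E\setminus Y)\cup
     \bigcup_{l<j,\ l\ne i}(P_l\cap Y)\Bigr)\\
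  &=f(E\setminus R)-f(E\setminus Y).
\end{aligned}
\]
The net change is thus at most $\kappa(Y)-\kappa(R)$. This is
nonpositive because $R$ is $i$-admissible, which proves the claim.

For $i=1,\ldots,r$ in turn, replace $S_i$ by a largest minimizer, found by
minimizing $(n+1)\kappa(Y)-\abs Y$ over the $i$-admissible sets. The new
$S_i$ is then the only minimizer. It remains so, since later steps only
remove other $i$-admissible sets. \qed
\end{proof}

We refer to the operation in~(c) as \emph{closing} $S$. Fix a budget
$\ell\in\{0,\ldots,k\}$. To \emph{solve} a state $S$ is to return a
partition $P\succeq S$ of value $\OPT(S)$ if $\OPT(S)\le\ell$, and to
return \emph{no} otherwise. An \emph{$h$-descent} from $S$ is a state
$Q\succeq S$ with $\Phi(Q)\le h$. For an integer $h$, the procedure
$\Search(S,h)$ runs as follows.

\begin{enumerate}
\item If $h\ge2\ell$, then compute $Q$ by Lemma~\ref{lem:round}. Return
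$Q$ as a descent if $\Phi(Q)\le2\ell$, and return \emph{no} otherwise.
\item Close $S$. If $\Lambda(S)>r\ell$, then return \emph{no}. If
$U(S)=\varnothing$, then solve $S$ by computing its value. If
$\Phi(S)\le h$, then return $S$ as a descent.
\item Choose $v\in U(S)$. For each $i$, let $S^i$ arise from $S$ by adding
$v$ to $S_i$, and call $\Search(S^i,\Phi(S))$. If no call returns a
descent, then return the best of the partitions found, or \emph{no} if
there are none.
\item Otherwise let $Q$ be one of the descents returned. Apply
Lemma~\ref{lem:shrink} to $S\preceq Q$ to get $Q'$, and return the result
of $\Search(Q',h)$.
\end{enumerate}

\begin{lemma}
\label{lem:search}
Let $f$ be standard and satisfy~\eqref{eq:marginals}. Then
$\Search(S,h)$ either solves $S$ or returns an $h$-descent from $S$. For
$h\le2\ell$ it takes time $O^*(r^{2(2\ell-h)}\mathrm e^\ell)$.
\end{lemma}

\begin{proof}
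To each call attach the numbers
\[
  d=\max\{0,2\ell-h\},\qquad p=\max\{0,r\ell+1-\Lambda(S)\}.
\]
A call with $d=0$ or $p=0$ returns in Step~1 or~2. Consider a call that
reaches Step~3, and let $S$ now denote its closed state. Then
$\Phi(S)\ge h+1$ and $S\prec S^i$. By Lemma~\ref{lem:closure}(b), both
$d$ and $p$ drop by at least $1$ in each of the $r$ calls of Step~3.

In Step~4 we have $S\prec Q$ and $\Phi(Q)\le\Phi(S)$. By
Lemma~\ref{lem:shrink}, either $Q'=Q$ or $\Phi(Q')<\Phi(S)$. In both cases
$S\prec Q'$. So in the call of Step~4, the number $d$ is unchanged and
$p$ drops by at least~$1$.

It follows that the recursion tree has depth at most $r\ell+1$. By
induction on $p$, it has at most $r^{2d}(1+1/r)^p$ leaves, because
\[
  r\cdot r^{2(d-1)}(1+1/r)^{p-1}+r^{2d}(1+1/r)^{p-1}=r^{2d}(1+1/r)^p.
\]
Since $(1+1/r)^{r\ell+1}\le\mathrm e^{\ell+1}$ and each node takes time
$O^*(1)$, the time bound follows.

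Correctness is also proved by induction on $p$. Step~1 is justified by
Lemma~\ref{lem:round}, and Step~2 by Lemma~\ref{lem:closure}(a) and~(c).
Step~3 is correct because $\OPT(S)=\min_i\OPT(S^i)$. In Step~4 we have
$Q'\succeq S$ and $\OPT(Q')=\OPT(S)$. Hence solving $Q'$ solves $S$, and
an $h$-descent from $Q'$ is an $h$-descent from $S$. \qed
\end{proof}

To deduce Theorem~\ref{thm:main}(ii), we choose $h$ so small that no
descent exists at the root.

\begin{proof}
Apply part~(i), and then apply Lemma~\ref{lem:normalize} to the new
instance unless it has only one terminal, in which case it is trivial. We
obtain a standard instance with at most $s$ terminals. Let $S$ be the
state consisting of its terminals. For $\ell=0,1,\ldots,k$, run
$\Search(S,\ell-1)$ with budget $\ell$, stopping as soon as a partition
is returned.

When budget $\ell$ is tried, we already know that $\OPT(S)\ge\ell$. By
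Lemma~\ref{lem:basic}(a), every state then has potential at least $\ell$.
So there is no $(\ell-1)$-descent, and the call solves $S$. By
Lemma~\ref{lem:search} it takes time $O^*(s^{2\ell+2}\mathrm e^\ell)$.

If a partition is found, lift it to the original instance and output it
if its excess is at most $k$. In every other case conclude that
$\exc(f,T)>k$. This is correct by part~(i). \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:symmetric}}
\label{sec:symmetric}

Now let $f$ be a connectivity function. It is standard, since
$2f(X)\ge f(\varnothing)+f(E)=0$, and we have $\kappa=2f$. Here no
restarts are needed. For a closed state $S$, put
\[
  \mu(S)=\sum_if(S_i)=\Lambda(S)/2.
\]
By Lemma~\ref{lem:closure}(b), assigning one more element and closing the
result raises $\mu$ by at least~$1$.

\begin{lemma}
\label{lem:half}
If $S$ is closed, then $m_i(S)\le2f(S_i)$ for all $i$, and
\[
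  \mu(S)\le\OPT(S)\le\mu(S)+f(U)\le2\mu(S).
\]
\end{lemma}

\begin{proof}
Symmetry and subadditivity give
\[
  f(U)=f(E\setminus U)\le f\bigl(E\setminus(S_i\cup U)\bigr)+f(S_i)
  =f(S_i\cup U)+f(S_i),
\]
which is the first claim. Since $S$ is closed, $f(S_i)\le f(P_i)$ for
every feasible partition $P\succeq S$, so $\mu(S)\le\OPT(S)$. The default
completion has value at most $\mu(S)+f(U)$. Finally,
$f(U)=f(\bigcup_iS_i)\le\mu(S)$. \qed
\end{proof}

For the approximation algorithm we need to guess an assignment correctly
with constant probability. Fix any ordering of $U$, let $B_v$ be the set
of predecessors of $v$ in $U$, and give the pair $(v,i)$ the
\emph{weight}
\[
  w(v,i)=f(v\mid B_v)-f(v\mid B_v\cup S_i)\ge0.
\]

\begin{lemma}
\label{lem:weights}
Let $S$ be closed. The total weight of all pairs is at most $2\mu(S)$.
For every feasible partition $P\succeq S$, the pairs $(v,i)$ with
$v\in P_i$ have total weight at least $\mu(S)+f(U)-\val(P)$.
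\end{lemma}

\begin{proof}
The sum $\sum_{v\in U}w(v,i)$ telescopes to $m_i(S)$, so the first claim
follows from Lemma~\ref{lem:half}. By submodularity,
\[
  f(P_i)-f(S_i)=\sum_{v\in P_i\cap U}f\bigl(v\mid S_i\cup(P_i\cap B_v)\bigr)
  \ge\sum_{v\in P_i\cap U}\bigl(f(v\mid B_v)-w(v,i)\bigr).
\]
Sum this over $i$ and use $\sum_{v\in U}f(v\mid B_v)=f(U)$. \qed
\end{proof}

Both parts of Theorem~\ref{thm:symmetric} follow from these two lemmas.

\begin{proof}
Write $\OPT=\OPT(f,T)$, and let $S^0$ be obtained by closing
$(\{t_1\},\ldots,\{t_r\})$. Call a closed state $S$ \emph{good} if
$\OPT(S)=\OPT$. The state $S^0$ is good, and every good state satisfies
$\OPT/2\le\mu(S)\le\OPT$ by Lemma~\ref{lem:half}.

(i) Put $\ell=\min\{k,2\mu(S^0)\}$, so that $\OPT\le k$ if and only if
$\OPT\le\ell$. Grow a search tree of closed states from $S^0$. Discard a
state $S$ if $\mu(S)>\ell$. Otherwise, if $U=\varnothing$ or $\mu(S)=0$,
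record the default completion, which then has value $\OPT(S)$. In the
remaining case choose $v\in U$. For each $i$ with $f(S_i)>0$, create a
child by adding $v$ to $S_i$ and closing.

Every active index has $f(S_i)>0$ by Lemma~\ref{lem:half}. So by
Lemma~\ref{lem:basic}(b), a good state that branches has a good child. If
$\OPT\le\ell$, then no good state is discarded, and an optimal partition
is recorded. We output the best recorded partition if its value is at
most $k$, and otherwise conclude that $\OPT>k$. Each node has at most
$\min\{r,k\}$ children, and a node that is not discarded has depth at
most $\ell-\mu(S^0)\le\ell/2\le k/2$. This gives the time bound.

(ii) A \emph{trial} starts at $S^0$ and repeats the following step.
Record the default completion of the current state $S$, and stop if no
pair has positive weight. Otherwise choose a pair $(v,i)$ with
probability proportional to its weight, add $v$ to $S_i$, and close. A
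trial takes polynomial time. It \emph{succeeds} if it records a partition
of value at most $(1+\varepsilon)\OPT$.

Suppose that $S$ is good and that its default completion has value
greater than $(1+\varepsilon)\OPT$. Let $P\succeq S$ be optimal. By
Lemma~\ref{lem:weights}, the pairs that agree with $P$ have weight
greater than $\varepsilon\OPT$, out of a total of at most $2\OPT$. So with
probability at least $\varepsilon/2$ the next state is good, and it has a
larger value of $\mu$. By induction on $\OPT-\mu(S)$, a trial that is at a
good state $S$ succeeds with probability at least
$(\varepsilon/2)^{\OPT-\mu(S)}$. If $\OPT\le k$, then at $S^0$ this is at
least $(\varepsilon/2)^{k/2}$. Run $\lceil(2/\varepsilon)^{k/2}\rceil$
independent trials and output the best partition recorded. The
probability that all trials fail is at most $1/\mathrm e$. \qed
\end{proof}

\begingroup
\emergencystretch=2em
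\endgroup

\end{document}
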